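\documentclass[11pt]{article}
\title{Groups with a splitting automorphism of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\HP}{HP}
\newcommand\Z{\mathbb{Z}}
\newcommand\Gen[1]{\langle #1 \rangle}

\begin{document}

\maketitle

\begin{abstract}
We prove that every group with a splitting automorphism of order $4$ has a locally nilpotent commutator
subgroup. In particular, such a group is locally finite if it is periodic, which extends Sanov's solution of the
Burnside problem in exponent $4$ from groups to cosets. We also show that a group in which the solutions
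of $x^4=1$ only form a large set can contain any given group.
\end{abstract}

\section{Introduction}

An automorphism $\varphi$ of a group $N$ is {\em $n$-splitting} if $\varphi^n=1$ and
$$g\,\varphi(g)\,\varphi^2(g) \cdots \varphi^{n-1}(g) = 1 \qquad \text{for all $g \in N$}.$$
If $N$ is a normal subgroup of some group and $x$ is an element such that the equation $y^n=1$ holds on the
whole coset $Nx$, then conjugation by $x$ is an $n$-splitting automorphism of $N$. Every $n$-splitting
automorphism arises in this way. The identity is $n$-splitting exactly when $N$ has exponent dividing $n$, so the
following question contains the Burnside problem: is a periodic group with an $n$-splitting automorphism locally
finite?

For $n=2$ the group $N$ is abelian, and for $n=3$ it is nilpotent of class at most $3$ (see \cite{Zhurtov}).
For large $n$ the answer is negative already when $\varphi=1$ \cite{Ivanov}. For prime $n$ there are
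nilpotence theorems for finite groups \cite{Kegel} and for certain residually finite groups \cite{DEF}.

For $n=4$, Sanov \cite{Sanov} gave a positive answer when $\varphi=1$. For general $\varphi$, Jabara
\cite{Jabara} proved that $N$ is solvable if it is finite, and Makarenko--Khukhro \cite{MakarenkoKhukhro}
proved that $[N,N]$ is nilpotent if $N$ is solvable. Fixed-point-free automorphisms of order $4$ were
studied by Gorenstein--Herstein \cite{GorensteinHerstein} for finite groups, by Kov\'acs \cite{Kovacs} for locally finite
groups, and by Sozutov \cite{Sozutov} for periodic groups. In this paper we treat $4$-splitting automorphisms with
no finiteness or solvability assumption on $N$ and no assumption on the fixed points of $\varphi$.

Write $\gamma_j(P)$ for the $j$th term of the lower central series of a group $P$, starting with $\gamma_1(P)=P$. The
following theorem, which we prove in \S \ref{section:main}, is our main result.

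\begin{theorem}[{Groups with a $4$-splitting automorphism}]
\label{theorem:main}
Let $N$ be any group with a $4$-splitting automorphism. Then $[N,N]$ is locally nilpotent, and
$\gamma_4([N,N])$ is a locally finite $2$-group.
\end{theorem}

\noindent
Thus $N$ is always elementary amenable, and if $N$ has no involutions then it is solvable of derived length at most $3$.
The theorem also answers the above question for $n=4$.

\begin{corollary}[{Sanov's theorem for cosets}]
\label{corollary:burnside}
A periodic group is locally finite if it satisfies one of the following conditions.
\begin{enumerate}
\item It has a $4$-splitting automorphism.
\item The equation $y^4=1$ holds on a coset of a subgroup of finite index.
\item The equation $y^4=1$ holds on the complement of a proper subgroup.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{theorem:main} is sharp in several respects. The group $[N,N]$ need not be solvable, since Razmyslov
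\cite{Razmyslov} constructed nonsolvable groups of exponent $4$.

A finitely generated $N$ need not be virtually polycyclic. An example is $N=\Z[i][t^{\pm 1}] \rtimes \Gen{t}$,
with $\varphi(f(t)) = i f(t^{-1})$ on the first factor and with $\varphi$ inverting the second.

Finally, $\gamma_4$ cannot be replaced by $\gamma_3$. Let $P$ be the $5$-group corresponding to the free nilpotent Lie algebra
of class $3$ and rank $2$ over $\mathbb{F}_5$. Multiplying the generators by $2$ gives a fixed-point-free automorphism $x$ of order $4$.
Conjugation by $x$ is $4$-splitting on $N = P \rtimes \Gen{x^2}$, and $[N,N]=P$.
\end{remark}

The proof of Theorem \ref{theorem:main} has two parts. The first is the following theorem, proved in
\S \ref{section:closure}. It plays the role of the lemma by which Sanov adjoins one element at a time to a finite subgroup.

\begin{theorem}[{Closures of nilpotent subgroups}]
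\label{theorem:closure}
Let $\varphi$ be a $4$-splitting automorphism of $N$ and let $H < N$ be nilpotent of class at most $c$. Then
$\Gen{H,\varphi(H),\varphi^2(H),\varphi^3(H)}$ is solvable of derived length at most $3c$.
\end{theorem}

\noindent
Sanov bounds the length of a word by the pigeonhole principle. We instead look for two commuting normal subgroups that
are interchanged by $\varphi$. The model is the case $H=\Z$: by a theorem of Dicks--Leary \cite{DicksLeary}, the relations
$a_0^k a_1^k a_2^k a_3^k=1$ for $k \in \Z$ present the kernel of a homomorphism $F_2 \times F_2 \rightarrow \Z$.
In the second part, we combine Theorem \ref{theorem:closure} with a theorem of Gruenberg to show that left Engel elements generate a
locally nilpotent subgroup, and we then find enough left Engel elements to account for $[N,N]$. Neither
Sanov's theorem nor the results of \cite{DicksLeary, Jabara, MakarenkoKhukhro} are assumed.

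Our last theorem concerns a weaker hypothesis. A subset of a group is {\em large} if every finite collection of its left translates has
a common point. Answering a question of Jaber--Wagner \cite{JaberWagner}, Makarenko--Khukhro \cite{MakarenkoKhukhro} proved that
a group in which the solutions of $x^3=1$ form a large set has exponent $3$. For $x^4=1$ they obtained
restrictions on the solvable normal subgroups. We show in \S \ref{section:large} that there is no restriction on arbitrary subgroups.

\begin{theorem}[{Groups that are largely of exponent $n$}]
\label{theorem:large}
For $n \geq 4$, every group embeds in a group in which the solutions of $x^n=1$ form a large set.
\end{theorem}

\noindent
For sufficiently large $n$, groups that contain free subgroups and satisfy $x^n=1$ with probability $1$ were constructed by
Goffer--Greenfeld \cite{GofferGreenfeld}. The interest of Theorem \ref{theorem:large} lies in small $n$.

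\begin{remark}
We do not know whether a finitely generated group with a $4$-splitting automorphism is always solvable. Theorem
\ref{theorem:main} gives this if the group is periodic or has no involutions.
\end{remark}

\section{The closure of a nilpotent subgroup}
\label{section:closure}

Throughout this section, $\varphi$ is a $4$-splitting automorphism of $N$.

\begin{definition}
For $g \in N$, $H<N$, and $i \in \Z/4\Z$, set $g_i = \varphi^i(g)$ and $H_i = \varphi^i(H)$. Also, set
$$e(g) = g_0 g_1 \qquad \text{and} \qquad f(g) = g_1 g_2.$$
\end{definition}

\noindent
The splitting condition reads
\begin{equation}
\label{eqn:split}
g_0 g_1 g_2 g_3 = 1.
\end{equation}
It implies that $e(g) = (g_2 g_3)^{-1}$ and $f(g) = (g_3 g_0)^{-1}$. In particular,
\begin{equation}
\label{eqn:rotate}
\varphi(e(g)) = f(g) \qquad \text{and} \qquad \varphi(f(g)) = e(g)^{-1}.
\end{equation}
Comparing the relations \eqref{eqn:split} for $a$, $b$, and $ab$ yields a commutation relation.

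\begin{lemma}
\label{lemma:commute}
If $a,b \in N$ commute, then $e(a)$ and $f(b)$ commute.
\end{lemma}
\begin{proof}
By \eqref{eqn:split} we have $(ab)_1 = (ab)_0^{-1} (ab)_3^{-1} (ab)_2^{-1}$. Hence
\begin{align*}
e(a) f(b) = a_0 (ab)_1 b_2 &= \left(a_0 (ab)_0^{-1}\right) (ab)_3^{-1} \left((ab)_2^{-1} b_2\right)\\
&= b_0^{-1} b_3^{-1} a_3^{-1} a_2^{-1} = f(b) e(a). \qedhere
\end{align*}
\end{proof}

\noindent
Commuting subgroups that are interchanged by $\varphi$ are close to being abelian.

\begin{lemma}
\label{lemma:swap}
Let $X<N$ satisfy $\varphi^2(X)=X$, and assume that $X$ centralizes $Y=\varphi(X)$. Then $XY$ is nilpotent
of class at most $2$.
\end{lemma}
\begin{proof}
The subgroup $Z = X \cap Y$ is $\varphi$-invariant and central in $XY$. For $w \in X$ we have $w_0,w_2 \in X$ and $w_1,w_3 \in Y$,
so \eqref{eqn:split} gives $w_0 w_2 = (w_1 w_3)^{-1} \in Z$. The automorphism $\varphi^2$ therefore inverts every element of $X/Z$,
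and so $X/Z$ is abelian. Applying $\varphi$ shows that $Y/Z$ is abelian. Thus $XY/Z$ is abelian.
\end{proof}

For the next two lemmas, fix a subgroup $H<N$ and define
$$D = \Gen{H_0,H_1,H_2,H_3}, \qquad E = \Gen{e(h) \mid h \in H}, \qquad F = \Gen{f(h) \mid h \in H}.$$
The group $D$ is $\varphi$-invariant, and by \eqref{eqn:rotate} the automorphism $\varphi$ interchanges $E$ and $F$.

\begin{lemma}
\label{lemma:factor}
We have $\Gen{H_0,H_1} = E H_0$ and $D = \Gen{H_0,H_1} F$.
\end{lemma}
\begin{proof}
For $h \in H$ we have $h_0 = e(h) h_1^{-1}$ and $h_1 = e(h^{-1})^{-1} h_0^{-1}$, so $E H_0 = E H_1$. This subset of $\Gen{H_0,H_1}$
contains $1$ and is stable under right multiplication by both $H_0$ and $H_1$, so it is all of $\Gen{H_0,H_1}$. Taking inverses, we get
$$\Gen{H_0,H_1} = E H_0 = E H_1 = H_0 E = H_1 E.$$
Applying $\varphi$ and $\varphi^2$ gives $F H_1 = F H_2$ and $\Gen{H_2,H_3} = H_2 E$. Consequently
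$$F \Gen{H_0,H_1} = F H_1 E = F H_2 E = F \Gen{H_2,H_3}.$$
This subset of $D$ is stable under right multiplication by every $H_i$, so it equals $D$. Taking inverses finishes the proof.
\end{proof}

\begin{lemma}
\label{lemma:central}
Let $A$ be a central subgroup of $H$, let $X$ be the normal closure of $\{e(a) \mid a \in A\}$ in $\Gen{H_0,H_1}$,
and let $Y = \varphi(X)$. Then $XY$ is nilpotent of class at most $2$, and $XYA$ is a $\varphi$-invariant normal subgroup of $D$
of derived length at most $3$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:commute}, the group $F$ centralizes $e(a)$ for all $a \in A$. Since $D = \Gen{H_0,H_1}F$, every $D$-conjugate
of $e(a)$ is a $\Gen{H_0,H_1}$-conjugate. Thus $X$ is the normal closure of the $e(a)$ in $D$. It follows that $Y$ is
normal in $D$ as well. Also, $\varphi^2(X)=X$, since $\varphi^2$ inverts each $e(a)$.

For $a \in A$ and $h \in H$ we have
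$$e(ha) e(h)^{-1} = h_0 a_0 h_1 a_1 h_1^{-1} h_0^{-1} = h_0 e(a) h_0^{-1}.$$
As $\Gen{H_0,H_1}=E H_0$, this shows that $X<E$, and hence that $Y<F$. So each $e(a)$ centralizes $Y$. The centralizer of $Y$ in $D$ is
normal in $D$, so it contains $X$. Lemma \ref{lemma:swap} now shows that $XY$ has class at most $2$.

The subgroup $XY$ is $\varphi$-invariant and normal in $D$. In $D/XY$ we have
$$a_0 = a_1^{-1} = a_2 = a_3^{-1} \qquad \text{for all $a \in A$}.$$
Since $a_i$ centralizes $H_i$, the image of $A$ in $D/XY$ is central and $\varphi$-invariant. The assertion about $XYA$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:closure}]
We use induction on $c$, the case $c=0$ being trivial. Apply Lemma \ref{lemma:central} with $A$ the center of $H$.
The automorphism induced by $\varphi$ on $D/XYA$ is $4$-splitting, and the image of $H$ in this group has class at most $c-1$.
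By induction $D/XYA$ has derived length at most $3(c-1)$, so $D$ has derived length at most $3c$.
\end{proof}

\section{Locally nilpotent groups}
\label{section:background}

This section collects the published results that we will use. Our conventions are $[g,t] = g^{-1}t^{-1}gt$,
$[g,{}_0\,t]=g$, and $[g,{}_{m+1}\,t] = [[g,{}_m\,t],t]$.

\begin{definition}
An element $t$ of a group $G$ is a {\em left Engel element} if for each $g \in G$ there is some $m$ with $[g,{}_m\,t]=1$.
\end{definition}

\noindent
By the Hirsch--Plotkin theorem, every group $G$ has a largest locally nilpotent normal subgroup $\HP(G)$. By Fitting's
theorem, the product of two nilpotent normal subgroups is nilpotent. In a locally nilpotent group, the elements of
$2$-power order form a locally finite characteristic subgroup, and the quotient has no involutions. This subgroup is finite if the group
is finitely generated. For all of this, see \cite[Chapters 5 and 12]{Robinson}.

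\begin{theorem}[{Gruenberg, \cite{GruenbergEngel}; see also \cite[\S 12.3]{Robinson}}]
\label{theorem:gruenberg}
In a solvable group $G$, the set of left Engel elements equals $\HP(G)$.
\end{theorem}

\begin{theorem}[{Gruenberg, \cite{GruenbergResidual}}]
\label{theorem:residual}
In a finitely generated nilpotent group without involutions, the normal subgroups of finite odd index have trivial intersection.
\end{theorem}

\begin{theorem}[{Kov\'acs, \cite{Kovacs}}]
\label{theorem:kovacs}
If a finite group has a fixed-point-free automorphism of order dividing $4$, then its second derived subgroup is central.
\end{theorem}

\begin{remark}
Kov\'acs treats automorphisms of order $4$. If the order is $1$ or $2$, then the group is abelian.
\end{remark}

\section{The commutator subgroup}
\label{section:main}

We will need to vary the splitting automorphism, so we pass to the following setting.

\begin{definition}
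A {\em quartic pair} $(G,N)$ is a group $G$ with a subgroup $N$ of index $2$ such that $y^4=1$ for all $y \in G \setminus N$.
We call the elements of $G \setminus N$ {\em odd}.
\end{definition}

\noindent
Fix a quartic pair $(G,N)$. Conjugation $g \mapsto ygy^{-1}$ by any odd $y$ is a $4$-splitting automorphism of $N$, so
the results of \S \ref{section:closure} apply to it. Set $R = \HP(N)$, let $T$ be the subgroup of elements of $2$-power order in $R$, and set
$$P = \Gen{u^2 v^2 \mid \text{$u$ and $v$ odd}}.$$
These are normal subgroups of $G$ contained in $N$. The goal of the five lemmas below is to show that $[N,N] < P < R$.

\begin{lemma}
\label{lemma:abelian}
The group $N/P$ is abelian.
\end{lemma}
\begin{proof}
Let $x$ be odd. For $a \in N$ we have $a \cdot xax^{-1} = (ax)^2 x^2 \in P$. Thus conjugation by $x$ is an automorphism of $N/P$ that inverts
every element.
\end{proof}

\begin{lemma}
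\label{lemma:engelradical}
If $t \in N$ is a left Engel element of $G$, then $t \in R$.
\end{lemma}
\begin{proof}
Consider the locally nilpotent subgroups of $N$ that contain $t$ and are generated by left Engel elements of $G$. By Zorn's lemma
there is a maximal such subgroup $M$. Let $y$ be odd and set
$$M^{\ast} = \Gen{y^i M y^{-i} \mid 0 \leq i \leq 3}.$$
This group is again generated by left Engel elements of $G$. Any finite subset of $M^{\ast}$ lies in
$D = \Gen{y^i H y^{-i} \mid 0 \leq i \leq 3}$ for some $H<M$ generated by finitely many left Engel elements of $G$. The group $H$ is
nilpotent, so $D$ is solvable by Theorem \ref{theorem:closure}. Since $D$ is generated by left Engel elements, it is locally nilpotent by Theorem
\ref{theorem:gruenberg}. Hence $M^{\ast}$ is locally nilpotent, and so $M^{\ast}=M$.

We have shown that every odd element normalizes $M$. The odd elements generate $G$, so $M$ is normal and $t \in M < R$.
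\end{proof}

\begin{lemma}
\label{lemma:square}
If $u$ and $v$ are odd, then $(u^2v^2)^2 \in R$.
\end{lemma}
\begin{proof}
Set $t = u^2v^2$ and $a = vu^{-1} \in N$. Use the notation of \S \ref{section:closure} for conjugation by $u$. Then
$e(a) = v^2u^2 = t^{-1}$. The group $A = \Gen{e(a),f(a)}$ is abelian by Lemma \ref{lemma:commute}. By \eqref{eqn:rotate}, it is normalized by $u$,
and $u^2$ inverts each of its elements.

Let $g \in G$. One of $g^{-1}$ and $g^{-1}u$ is odd; call it $y$. The element $yu^2$ is also odd, and
$$g^{-1}Ag = yAy^{-1} = (yu^2) A (yu^2)^{-1}.$$
Set $J = \Gen{A,g^{-1}Ag}$. Apply Lemma \ref{lemma:central} with $H=A$, first to conjugation by $y$ and then to conjugation
by $yu^2$. In both cases $\Gen{H_0,H_1}=J$. We obtain nilpotent normal subgroups $X$ and $X^{\ast}$ of $J$ such that
$$b \cdot yby^{-1} \in X \qquad \text{and} \qquad b \cdot yb^{-1}y^{-1} \in X^{\ast} \qquad \text{for all $b \in A$}.$$
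In $J/XX^{\ast}$ we therefore have $b = yby^{-1} = b^{-1}$. So $XX^{\ast}$ contains the squares of all elements of $A$ and of $g^{-1}Ag$.
In particular it contains $t^2$ and $g^{-1}t^2g$, and hence $[g,t^2]$. By Fitting's theorem $XX^{\ast}$ is nilpotent, so
$[g,{}_m\,t^2]=1$ for some $m$. Thus $t^2$ is a left Engel element of $G$, and Lemma \ref{lemma:engelradical} applies.
\end{proof}

\begin{lemma}
\label{lemma:solvable}
The group $N/T$ is solvable.
\end{lemma}
\begin{proof}
The squares of odd elements have order at most $2$, so by Lemma \ref{lemma:square} they commute modulo $R$. Thus $PR/R$ is abelian, and
$N/R$ is metabelian by Lemma \ref{lemma:abelian}. It remains to show that $R/T$ is solvable.

Fix an odd $x$. Every finite subset of $R/T$ lies in a finitely generated $x$-invariant subgroup $B$, which is nilpotent and has no involutions.
The intersection of the four $\Gen{x}$-conjugates of a normal subgroup of odd index in $B$ again has odd index. By Theorem
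\ref{theorem:residual}, the $x$-invariant normal subgroups of odd index in $B$ thus have trivial intersection. In each of the
corresponding quotients, an element $b$ fixed by $x$ satisfies $b^4=1$ by \eqref{eqn:split}, so it is trivial. By Theorem \ref{theorem:kovacs},
these quotients have derived length at most $3$. The same is then true of $B$, and hence of $R/T$.
\end{proof}

\noindent
We can now remove the outer square in Lemma \ref{lemma:square}.

\begin{lemma}
\label{lemma:product}
If $u$ and $v$ are odd, then $u^2v^2 \in R$.
\end{lemma}
\begin{proof}
Set $t=u^2v^2$. By Lemma \ref{lemma:engelradical}, it is enough to prove that $t$ is a left Engel element of $G$.

Let $V$ be a factor of the derived series of $N/T$. Write $V$ additively and regard it as a left $G$-module by conjugation. By
\eqref{eqn:split}, every odd $y$ satisfies
\begin{equation}
\label{eqn:norm}
1+y+y^2+y^3 = 0 \quad \text{on $V$}.
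\end{equation}
We first claim that $W = \{w \in V \mid tw=-w\}$ is killed by $8$. Both $u^2$ and $v^2$ conjugate $t$ to $t^{-1}$, so they
preserve $W$, and $v^2 = u^2t = -u^2$ on $W$. Let $w \in W$ and set $w' = (1+u^2)w \in W$. Equation \eqref{eqn:norm} for $y=u$ says that
$uw'=-w'$. Hence $u^2w'=w'$ and $v^2w'=-w'$, so the odd element $uv^2$ fixes $w'$. Equation \eqref{eqn:norm} for $y=uv^2$ now gives
$4(1+u^2)w=0$. Interchanging $u$ and $v$ replaces $t$ by $t^{-1}$ and does not change $W$, so we also have $4(1+v^2)w=0$. The sum of these two equations is
$8w=0$, which proves the claim.

Next we show that each $w \in V$ is killed by a power of $t-1$. Since $t^2$ is a left Engel element by the proof of Lemma \ref{lemma:square}, we have $(t^2-1)^k w=0$ for some $k \geq 1$.
The element $w''=(t-1)^k w$ is thus killed by $(t+1)^k$. Using the claim $k$ times, we see that it is also killed by $8^k$.
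Writing $t-1 = (t+1)-2$ and expanding, we get $(t-1)^{4k}w''=0$.

Now let $g \in G$. Then $[g,t] \in N$. The derived series of $N/T$ is finite by Lemma \ref{lemma:solvable}. Applying the previous paragraph to its factors in turn,
we find $m$ such that $r = [g,{}_m\,t]$ lies in $T$. The group $B=\Gen{r,trt^{-1},t^2}$ lies in $R$, so it is nilpotent, and it is normalized by $t$.
Thus $Q = B \cap T$ is a finite $2$-group that contains $r$ and is normalized by $t$. The element $t^2 \in B$ acts trivially on the factors of the series
$Q \cap \gamma_j(B)$, so it induces an automorphism of $Q$ of $2$-power order. Therefore the automorphism $\tau$ of $Q$ induced by $t$ has $2$-power order.
The finite $2$-group $Q \rtimes \Gen{\tau}$ is nilpotent, so $[r,{}_\ell\,t]=1$ for some $\ell$. Hence $[g,{}_{m+\ell}\,t]=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $\varphi$ be a $4$-splitting automorphism of $N$. Form $G = N \rtimes \Gen{x}$, where $x$ has order $4$ and acts by $\varphi$.
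The equation $y^4=1$ holds on $Nx$, and by taking inverses also on $Nx^{-1}$. So $(G,N\Gen{x^2})$ is a quartic pair. The conclusions of the
theorem pass to subgroups, so we can replace $N$ by $N\Gen{x^2}$ and use the notation above. Lemmas \ref{lemma:abelian} and \ref{lemma:product} give
$$[N,N] < P < R,$$
so $[N,N]$ is locally nilpotent.

It remains to prove that $\gamma_4(P)$ is a locally finite $2$-group. For this we use the standard eigenspace decomposition of an associated Lie algebra.
Since $u^2v^2 = (x^2u^2)^{-1}(x^2v^2)$, the group $P$ is generated by the elements $x^2u^2$ with $u$ odd. These are permuted by $x$ and inverted by $x^2$.
Thus $P$ is the directed union of the subgroups $B$ generated by finite $x$-invariant sets of such elements. Each such $B$ is nilpotent, and it is
enough to show that $\gamma_4(B)$ is a finite $2$-group.

Let $L = \bigoplus_{j \geq 1} L_j$ be the graded Lie algebra with
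$$L_j = \left(\gamma_j(B)/\gamma_{j+1}(B)\right) \otimes_{\Z} \Z[1/2,i], \qquad i^2=-1.$$
It is generated by $L_1$, and $x$ acts on it by an automorphism. By \eqref{eqn:split} we have $1+x+x^2+x^3=0$ on $L$, so $x$ fixes no nonzero element of $L$.
On $L_1$ we have $x^2=-1$, so $L_1 = U_+ \oplus U_-$, where $x$ acts on $U_{\pm}$ as $\pm i$. The element $x$ fixes $[U_+,U_-]$ pointwise, so
$[U_+,U_-]=0$. By the Jacobi identity, the subalgebras generated by $U_+$ and $U_-$ commute, and therefore
$$L_4 = [[[U_+,U_+],U_+],U_+] + [[[U_-,U_-],U_-],U_-].$$
Both summands are fixed pointwise by $x$. So $L_4=0$, and hence $L_j=0$ for all $j \geq 4$. This means that for $j \geq 4$ the finitely generated abelian group
$\gamma_j(B)/\gamma_{j+1}(B)$ is a finite $2$-group. As $B$ is nilpotent, $\gamma_4(B)$ is a finite $2$-group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:burnside}]
Periodic locally nilpotent groups are locally finite, and local finiteness is preserved by extensions \cite[\S 14.3]{Robinson}. Case 1
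therefore follows from Theorem \ref{theorem:main}.

In the other two cases, call the given group $\Gamma$. In Case 2, let $N$ be the normal core of the subgroup of finite index, and let $x$ lie in the given coset.
In Case 3, let $N$ be the subgroup generated by all $g \in \Gamma$ with $g^4 \neq 1$. This is a proper normal subgroup, and we choose $x \notin N$.
In both cases $y^4=1$ holds on $Nx$, so $N$ is locally finite by Case 1. The quotient $\Gamma/N$ is finite in Case 2. In Case 3 it has exponent dividing $4$, so it
is locally finite by Case 1 applied to the identity automorphism. Hence $\Gamma$ is locally finite.
\end{proof}

\section{Groups that are largely of exponent $\boldsymbol{n}$}
\label{section:large}

Theorem \ref{theorem:main} concerns a coset $Nx$ in which $x$ normalizes $N$. Theorem \ref{theorem:large} rests on the fact that
without this condition the relations impose nothing on the subgroup.

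\begin{lemma}
\label{lemma:embed}
For $n \geq 4$, every group $H$ embeds in a group $\Gamma(H)$ containing an element $x$ such that $(hx)^n=1$ for all $h \in H$.
\end{lemma}
\begin{proof}
For $i \in \Z/n\Z$, let $H_i$ be a copy of $H$ and let $h_i \in H_i$ correspond to $h \in H$. Define
$$K = (H_0 \ast H_1 \ast \cdots \ast H_{n-1}) \,/\, \langle\!\langle\, h_0 h_1 \cdots h_{n-1} \mid h \in H \,\rangle\!\rangle.$$
The shift $h_i \mapsto h_{i+1}$ takes each relator to a conjugate of itself, so it induces an automorphism of $K$. Let
$\Gamma(H) = K \rtimes \Gen{x}$, where $x$ has order $n$ and acts by the shift. Then $(h_0x)^n = h_0 h_1 \cdots h_{n-1} = 1$, so we only have
to show that $H_0$ embeds in $K$.

For $2 \leq k \leq n$, we claim that the elements $w(h) = h_0 h_1 \cdots h_{k-1}$ with $h \neq 1$ are a free basis for a subgroup of $H_0 \ast \cdots \ast H_{k-1}$.
Consider a nonempty freely reduced word in the $w(h)^{\pm 1}$. At a junction $w(g)w(h)$ or $w(g)^{-1}w(h)^{-1}$, the adjacent letters lie in different free
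factors. At a junction $w(g)w(h)^{-1}$ or $w(g)^{-1}w(h)$, we have $g \neq h$, and the adjacent letters combine to the nontrivial letter $(gh^{-1})_{k-1}$ or
$(g^{-1}h)_0$. Since $k \geq 2$, no letter takes part in two junctions. The result is a nonempty reduced word in the free product, which proves the claim.

Applying the claim with $k=2$ and with $k=n-2$, we see that $h_0h_1 \mapsto (h_2 \cdots h_{n-1})^{-1}$ defines an isomorphism between a free subgroup of
$H_0 \ast H_1$ and a free subgroup of $H_2 \ast \cdots \ast H_{n-1}$. The group $K$ is the corresponding amalgamated free product, so it contains $H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:large}]
Let $G_0$ be the given group, set $G_{j+1} = \Gamma(G_j)$, and let $G$ be the union of the $G_j$. Let $S$ be the set of solutions of $y^n=1$ in $G$.
Any elements $g_1,\ldots,g_k$ of $G$ lie in some $G_j$. By Lemma \ref{lemma:embed}, there is some $x \in G_{j+1}$ with $(g_i^{-1}x)^n=1$ for
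all $i$. Then $x \in g_1S \cap \cdots \cap g_kS$, so $S$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DEF}
A. Di Bartolo, K. Ersoy, and G. Falcone, A residually finite analogue of Kegel's theorem on splitting automorphisms, preprint 2026, arXiv:2604.01011.

\bibitem{DicksLeary}
W. Dicks and I. J. Leary, Presentations for subgroups of Artin groups, Proc. Amer. Math. Soc. 127 (1999), 343--348.

\bibitem{GofferGreenfeld}
G. Goffer and B. Greenfeld, Probabilistic Burnside groups, arXiv:2306.11204.

\bibitem{GorensteinHerstein}
D. Gorenstein and I. N. Herstein, Finite groups admitting a fixed-point-free automorphism of order $4$, Amer. J. Math. 83 (1961), 71--78.

\bibitem{GruenbergResidual}
K. W. Gruenberg, Residual properties of infinite soluble groups, Proc. London Math. Soc. (3) 7 (1957), 29--62.

\bibitem{GruenbergEngel}
K. W. Gruenberg, The Engel elements of a soluble group, Illinois J. Math. 3 (1959), 151--168.

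\bibitem{Ivanov}
S. V. Ivanov, The free Burnside groups of sufficiently large exponents, Internat. J. Algebra Comput. 4 (1994), 1--308.

\bibitem{Jabara}
E. Jabara, Groups admitting a $4$-splitting automorphism, Rend. Circ. Mat. Palermo (2) 45 (1996), 84--92.

\bibitem{JaberWagner}
K. Jaber and F. O. Wagner, Largeur et nilpotence, Comm. Algebra 28 (2000), 2869--2885.

\bibitem{Kegel}
O. H. Kegel, Die Nilpotenz der $H_p$-Gruppen, Math. Z. 75 (1961), 373--376.

\bibitem{Kovacs}
L. G. Kov\'acs, Groups with regular automorphisms of order four, Math. Z. 75 (1961), 277--294.

\bibitem{MakarenkoKhukhro}
N. Yu. Makarenko and E. I. Khukhro, Groups with largely splitting automorphisms of orders three and four, Algebra i Logika 42 (2003), no. 3, 293--311.

\bibitem{Razmyslov}
Yu. P. Razmyslov, On a problem of Hall and Higman, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978), 833--847.

\bibitem{Robinson}
D. J. S. Robinson, {\it A course in the theory of groups}, second edition, Springer, New York, 1996.

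\bibitem{Sanov}
I. N. Sanov, Solution of Burnside's problem for exponent $4$, Leningrad State Univ. Annals Math. Ser. 10 (1940), 166--170.

\bibitem{Sozutov}
A. I. Sozutov, On periodic groups with a regular automorphism of order $4$, Trudy Inst. Mat. i Mekh. UrO RAN 25 (2019), no. 4, 201--209.

\bibitem{Zhurtov}
A. Kh. Zhurtov, On regular automorphisms of order $3$ and Frobenius pairs, Siberian Math. J. 41 (2000), 268--275.

\end{thebibliography}

\end{document}
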